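\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\ex}{\mathbf{E}}
\newcommand{\pr}{\mathbf{P}}
\newcommand{\Rd}{{\mathbf{R}^d}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\rg}{\mathcal{R}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inter}{int}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}
\sloppy
\title{Accessibility and exceptional times of $\alpha$-stable processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bogdan, Kulczycki and Kwa\'snicki conjectured that the increments of the isotropic $\alpha$-stable process stay in an open set $D\subset\Rd$ after some random time exactly when the origin is accessible from $D$. We prove this under the capacity density condition, and we find the Hausdorff dimension of the set of such times. For arbitrary open sets the conjecture is true if and only if $\alpha>d$. For $\alpha\le d$ no other test can replace it: the open sets in which the process stays do not form a Borel family. The last statement also holds for Brownian motion in dimension $d\ge2$.
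\end{abstract}

\footnotetext{2020 {\it MS Classification}\/: 60G17, 60G52 (Primary), 31C35, 60J65, 03E15 (Secondary).\\
{\it Key words and phrases}\/: stable process, accessible point, exceptional time, analytic set.}

\section{Main results and introduction}

Let $X$ be the isotropic $\alpha$-stable L\'evy process in $\Rd$, where $d\ge1$ and $0<\alpha<2$. Its L\'evy density is $\nu(x)=c_{d,\alpha}|x|^{-d-\alpha}$. Throughout, $D\subset\Rd$ is open, $0\notin D$, and $B$ is the unit ball. We say that $X$ {\it stays in} $D$ if almost surely there is $t\ge0$ such that
$$
X_{t+s}-X_t\in D\quad\mbox{for all }0<s<1 .
$$
We also consider the set of {\it exceptional times},
$$
E_D=\{t\ge0:\ X_{t+s}-X_t\in D\mbox{ for all sufficiently small }s>0\}.
$$
Let $\tau_D=\inf\{t\ge0:X_t\notin D\}$ and $s_D(x)=\ex_x\tau_D$. The origin is {\it accessible} from $D$ if $\int s_{D\cap B}(x)\nu(x)dx=\infty$. Equivalently, the function
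\begin{equation}\label{eq:L}
L(r)=1+\int_\Rd\frac{s_{D\cap B}(x)}{(r+|x|)^{d+\alpha}}\,dx,\quad r>0,
\end{equation}
is unbounded. By \cite[Theorem 2]{BKK}, a boundary point is accessible precisely when its Martin kernel is $\alpha$-harmonic with zero outer charge.

In 2003 Burdzy and Kulczycki \cite{BK} found the thorns in which $X$ stays, and their integral test amounts to accessibility of the vertex. In 2004 Wu \cite{Wu} showed that accessibility is sufficient for every open set. (In these papers $d\ge2$, and the path may touch the boundary.) Bogdan, Kulczycki and Kwa\'snicki closed \cite{BKK} with the conjecture that it is also necessary.

The answer depends on the size of $D^c$. Let $0\le\beta\le d$. A closed set $F$ is {\it lower $\beta$-regular} if there is $c$ such that, for all $z\in F$ and $0<\rho\le1$, the set $F\cap\cl B(z,\rho)$ carries a probability measure $\mu$ with
\begin{equation}\label{eq:frost}
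\mu(B(x,s))\le c\,(s/\rho)^\beta,\quad x\in\Rd,\ s>0 .
\end{equation}
The condition weakens as $\beta$ decreases, and it is void for $\beta=0$.

\begin{theorem}\label{th:test}
Let $D^c$ be lower $\beta$-regular for some $\beta>d-\alpha$. The following are equivalent:
\begin{itemize}
\item[\rm(i)] $X$ stays in $D$;
\item[\rm(ii)] $0$ is accessible from $D$;
\item[\rm(iii)] $\int_B\dist(x,D^c)^\alpha|x|^{-d-\alpha}dx=\infty$.
\end{itemize}
If they fail, then $E_D=\emptyset$ a.s. If they hold, then a.s.\ $E_D$ is uncountable and
\begin{equation}\label{eq:dim}
\dim_H E_D=\liminf_{r\to0}\frac{\log L(r)}{\alpha\log(1/r)} .
\end{equation}
\end{theorem}

For $\alpha<d$ the assumption is the usual density condition for the Riesz capacity, in the self-improved form due to Lewis \cite{Le}. It holds for convex sets, thorns and Lipschitz sets, for simply connected planar domains if $\alpha>1$, and for {\it all} open sets if $\alpha>d=1$.

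To describe the remaining case we fix a map $\pi:\{2,3,\ldots\}\to\{1,2,\ldots\}$ which takes every value infinitely often and satisfies $\pi(j)<j$. We call $j$ a {\it child} of $\pi(j)$. A {\it tree} is a set $T$ of positive integers which contains $1$ and is closed under $\pi$. A {\it branch} is an infinite sequence $1=j_1<j_2<\ldots$ with $\pi(j_{n+1})=j_n$.

\begin{theorem}\label{th:tree}
Let $\alpha\le d$. There are disjoint open sets $U_1,U_2,\ldots\subset B\setminus\{0\}$ such that for every tree $T$ the set $D_T=\bigcup_{j\in T}U_j$ has the following properties.
\begin{itemize}
\item[\rm(a)] $0$ is inaccessible from $D_T$, and $D_T^c$ is lower $(d-\alpha)$-regular.
\item[\rm(b)] If $T$ contains a branch, then $X$ stays in $D_T$.
\item[\rm(c)] If $T$ contains no branch, then $E_{D_T}=\emptyset$ a.s.
\end{itemize}
\end{theorem}

We give the collection of open subsets of $\Rd$ its standard Borel structure, generated by the families $\{D:K\subset D\}$ with $K$ compact. A {\it Borel test} for a class of open sets is a Borel family $\mathcal T$ such that, for $D$ in the class, $X$ stays in $D$ if and only if $D\in\mathcal T$. Integral tests and Wiener-type series formed from volumes, capacities, exit times or Green functions all define Borel families.

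\begin{corollary}\label{cor}
Consider the class of open sets $D\not\ni0$ with lower $\beta$-regular complement. If $\beta>d-\alpha$, then accessibility is a test for this class. If $\beta\le d-\alpha$, then the class has no Borel test. In particular, the conjecture of \cite{BKK} holds for all open sets if and only if $\alpha>d$.
\end{corollary}

The obstruction is not specific to processes with jumps.

\begin{theorem}\label{th:bm}
For Brownian motion in $\Rd$, $d\ge2$, the class of all open sets $D\not\ni0$ has no Borel test.
\end{theorem}

The analytic part of \cite{BKK}, including the role of accessibility in Martin theory, has been extended to large classes of jump processes, see \cite{BKuK,CW,JK,KSV}. We know of no progress on the conjecture beyond \cite{BK,Wu}. For planar Brownian motion and wedges, the corresponding exceptional times are the cone times of \cite{Bu,Sh,Ev}. The implication (ii)$\Rightarrow$(i) is essentially Wu's. We prove it again because we need a quantitative version in which the path avoids the boundary.

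The difficulty with necessity is that the translation $X_t$ of $D$ is chosen after the path is seen. In Proposition~\ref{p:max} we therefore estimate the {\it largest} exit time over all small translations of $D$. The proof rests on the factorization technique of \cite{BKK} and on joint continuity of translated additive functionals, an idea going back to \cite{Ba}, see also \cite{MR}. For Theorems~\ref{th:tree} and~\ref{th:bm} we use the ``crushed ice'' obstacles of \cite{Kac,RT}. Such an obstacle stops most translates of a path but lets a few of them through, as in random covering problems \cite{Kah}. Ruling out all criteria by means of descriptive set theory follows the example of Kaufman and Solovay for sets of uniqueness, see \cite{KL}.

Section~\ref{s:pre} collects estimates of exit times. Section~\ref{s:max} treats translations, and Section~\ref{s:size} completes the proof of Theorem~\ref{th:test}. The obstacles are built in Section~\ref{s:ice}. They are used in Section~\ref{s:tree} for Theorem~\ref{th:tree} and Corollary~\ref{cor}, and in Section~\ref{s:bm} for Theorem~\ref{th:bm}. Section~\ref{s:misc} contains examples.

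\section{Preliminaries}\label{s:pre}

We write $B_r=B(0,r)$, $\pr=\pr_0$, and $\pr_m=\int\pr_x\,m(dx)$ for a finite measure $m$. The closure of $\{X_v:s\le v\le t\}$ is denoted by $\rg[s,t]$. By quasi-left-continuity, if $F$ is a fixed closed set, then a.s.\ $\rg[0,t]$ meets $F$ only if $X$ visits $F$ by time $t$.

Replacing $D$ by $D\cap B$ changes neither $E_D$, nor $L$, nor conditions (ii) and (iii). So in Sections~\ref{s:pre}--\ref{s:size} we assume that $D\subset B$. Constants $c,C$ may depend on $d$, $\alpha$ and $D$.

The Ikeda--Watanabe formula shows that for open $U\subset B(z,\rho)$ and $x\in U$,
\begin{equation}\label{eq:IW}
\pr_x(X_{\tau_U}\in dw)\asymp s_U(x)|w-z|^{-d-\alpha}dw\quad\mbox{on }|w-z|\ge2\rho .
\end{equation}
Here $s_U\le C\rho^\alpha$. By \cite[Lemma 5]{BKK} and scaling, for open $U\subset B_R$,
\begin{equation}\label{eq:esc}
\pr_x(|X_{\tau_U}|\ge R)\le CR^{-\alpha}s_U(x),\quad |x|<R/2 .
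\end{equation}

Let $\nu_r(x)=(r+|x|)^{-d-\alpha}$ and $L_u(r)=1+\int u\,\nu_r$, so that $L=L_{s_D}$. A bounded, universally measurable $u\ge0$ will be called a {\it subsolution} if $u(x)\le s_U(x)+\ex_xu(X_{\tau_U})$ for all $x$ and all bounded open $U$. For example, $s_D$ is a subsolution. The first lemma is a variant of \cite[Lemmas 6 and 7]{BKK}.

\begin{lemma}\label{l:fac}
For every subsolution $u$ and $R>0$,
\begin{equation}\label{eq:sup}
\sup_{B_R}u\le CR^\alpha\Big(1+\int_{|w|\ge2R}u\,\nu\Big)\le CR^\alpha L_u(R).
\end{equation}
Furthermore,
\begin{equation}\label{eq:fac}
s_D(x)\asymp s_{D\cap B_R}(x)L(R),\quad |x|<R/2 .
\end{equation}
\end{lemma}
\begin{proof}
The Poisson kernel of $B_\rho$ is $c(\rho^2-|x|^2)^{\alpha/2}(|w|^2-\rho^2)^{-\alpha/2}|x-w|^{-d}$ for $|w|>\rho$. If $|x|<R$, its average over $\rho\in(2R,3R)$ is at most $CR^\alpha\nu(w)\ind_{|w|\ge2R}$. This gives \eqref{eq:sup}.

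Let $U=D\cap B_R$. Then $s_D(x)=s_U(x)+\ex_x[s_D(X_{\tau_U});|X_{\tau_U}|\ge R]$. By \eqref{eq:IW}, the part of the expectation with $|X_{\tau_U}|\ge2R$ is comparable to $s_U(x)\int_{|w|\ge2R}s_D\nu$. The rest is at most $Cs_U(x)L(R)$, by \eqref{eq:esc} and \eqref{eq:sup}. Finally, \eqref{eq:sup} for $B_{2R}$ shows that $L(R)\asymp1+\int_{|w|\ge2R}s_D\nu$.
\end{proof}

\begin{lemma}\label{l:avg}
If $0<\rho\le R$, then $\rho^\alpha L(\rho)\le CR^\alpha L(R)$ and
\begin{equation}\label{eq:trunc}
\int\ex_x(\tau_D\wedge R^\alpha)\,\nu_\rho(x)dx\le C\frac{L(\rho)}{L(R)} .
\end{equation}
For all $\rho,R>0$,
\begin{equation}\label{eq:far}
\int\pr_x(|X_{\tau_D}|\ge R)\,\nu_\rho(x)dx\le C\frac{L(\rho)}{R^\alpha L(R)} .
\end{equation}
If $\rho\ge R$, the probability in \eqref{eq:far} may be replaced by $1$.
\end{lemma}
\begin{proof}
For the first claim, split the integral in $L(\rho)$ at $|x|=R$ and use \eqref{eq:sup} and $\int\nu_\rho=C\rho^{-\alpha}$. Exchanging $\rho$ and $R$ gives the last claim.

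Let $\rho\le R$ and $U=D\cap B_R$. Unless $|X_{\tau_U}|\ge R$, we have $\tau_D=\tau_U$. By \eqref{eq:esc} and \eqref{eq:fac}, for $|x|<R/2$,
$$
\ex_x(\tau_D\wedge R^\alpha)+R^\alpha\pr_x(|X_{\tau_D}|\ge R)\le Cs_U(x)\le Cs_D(x)/L(R).
$$
We integrate this against $\nu_\rho$. The integral of the left-hand side over $|x|\ge R/2$ is at most $C\le CL(\rho)/L(R)$.
\end{proof}

\section{Maximal exit times}\label{s:max}

In this section $F=D^c$ is lower $\beta$-regular and $\theta:=\alpha-d+\beta>0$. Since $D\subset B$, \eqref{eq:frost} is available for all $\rho>0$.

To take suprema over translations we need a Borel substitute for the exit time. For a c\`adl\`ag path $\omega$, let $Z(\omega)$ be the closed set of times $s$ with $\omega(s)\in F$ or $\omega(s-)\in F$, and let
$$
\zeta(\omega)=\inf\{t\ge0:\ \dim_H(Z(\omega)\cap[0,t])>0\}.
$$
The Hausdorff dimension is a Borel function of a compact set, so $\zeta$ is Borel. If $\omega(s)\in D$ for $0<s<t$, then $Z(\omega)\cap[0,t]$ is countable and $\zeta(\omega)\ge t$. Also,
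\begin{equation}\label{eq:term}
\zeta(\omega)\le t+\zeta(\omega(t+\cdot)),\quad\mbox{with equality if }t\le\zeta(\omega).
\end{equation}
We define
$$
\zeta_r(\omega)=\sup_{|y|\le r}\zeta(\omega-y),\qquad u_r(x)=\ex_x\zeta_r(X).
$$
By the projection theorem, $\zeta_r$ is universally measurable and is a stopping time of the augmented filtration. It does not exceed $\tau_{B_{2+r}}$. By \eqref{eq:term} and the strong Markov property, $u_r$ is a subsolution.

\begin{lemma}\label{l:robust}
There are $\kappa,p\in(0,1)$ and $M>2$ such that
$$
\pr_x\big(\zeta_{\kappa\rho}\le\rho^\alpha<\tau_{B(z,M\rho)}\big)\ge p,\quad z\in F,\ \rho>0,\ |x-z|\le\rho .
$$
\end{lemma}
\begin{proof}
We use only \eqref{eq:frost}, so we may translate and scale to $z=0$, $\rho=1$. Let $g_n$ be the convolution of $\mu$ with a smooth probability density supported in $B_{1/n}$, and let
$$
A_n(t,y)=\int_0^tg_n(X_s-y)ds,\quad 0\le t\le1,\ |y|\le1 .
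$$
Let $P_t$ be the semigroup of $X$. Its density satisfies $p_t(x)\asymp t(t^{1/\alpha}+|x|)^{-d-\alpha}$ and $\|\nabla p_t\|_1\le Ct^{-1/\alpha}$. With \eqref{eq:frost} this gives
\begin{equation}\label{eq:Pt}
\|P_tg_n\|_\infty\le Ct^{(\beta-d)/\alpha},\qquad\|\nabla P_tg_n\|_\infty\le Ct^{(\beta-d-1)/\alpha}.
\end{equation}

Consider $A_t=\int_0^tf(X_s)ds$ with bounded $f$. By the Markov property, for every starting point and $t\le t_0$ the second moment of $A_t$ is at most
$$
a^2:=2\int_0^{t_0}\|P_s|f|\|_\infty ds\int_0^{t_0}\|P_sf\|_\infty ds .
$$
Stopping when $|A|$ reaches $6a$ and using Chebyshev's inequality twice, we see that this level is reached by time $t_0$ with probability at most $1/8$. By iteration, the level $6ak$ is reached with probability at most $8^{-k}$. Hence $\|A_{t_0}\|_{L^k}\le C_ka$ for every $k$.

We apply this to $f=g_n(\cdot-y)$ and to $f=g_n(\cdot-y)-g_n(\cdot-y')$. Fix $0<\eta<\theta\wedge1$. By \eqref{eq:Pt},
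$$
\|A_n(t,y)-A_n(t',y')\|_{L^k(\pr_x)}\le C_k\big(|t-t'|^{\theta/\alpha}+|y-y'|^{\eta/2}\big).
$$
By Kolmogorov's criterion, for some $\delta>0$ the $\delta$-H\"older norm of $A_n$ has expectation bounded uniformly in $n$ and $x$.

For $|x|\le1$ the lower bound for $p_t$ gives $\ex_xA_n(1,0)\ge2c>0$. By the Paley--Zygmund inequality, $\pr_x(A_n(1,0)\ge c)\ge2p$ for some $p>0$. So, if $M$ is large, then with probability at least $p$ we have $A_n(1,0)\ge c$, the H\"older norm of $A_n$ is at most $M$, and $\tau_{B_M}>1$. With probability at least $p$ this occurs for infinitely many $n$.

On that event a subsequence converges uniformly to a function $A$ with the same bounds. There is a constant $\kappa>0$ such that $A(1,y)\ge c/2$ for all $|y|\le\kappa$. The function $A(\cdot,y)$ is nondecreasing, $\delta$-H\"older, and constant on each closed interval disjoint from $Z(X-y)$. By the mass distribution principle, $\dim_H(Z(X-y)\cap[0,1])\ge\delta$. Thus $\zeta_\kappa\le1$.
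\end{proof}

\begin{lemma}\label{l:decay}
There is $\gamma>0$ such that
$$
u_r(z)\le C(r/R)^\gamma R^\alpha L_{u_r}(R),\quad 0<r\le R,\ z\in F\cap B_{2R}.
$$
\end{lemma}
\begin{proof}
Let $u=u_r$. For a constant $N\ge2M$ let $\rho_k=N^{-k}R$ and $m_k=\sup_{B(z,\rho_k)}u$. By \eqref{eq:sup}, $m_0\le H:=CR^\alpha L_u(R)$. Let $k\ge1$, $\kappa\rho_k\ge r$, $x\in B(z,\rho_k)$ and $\tau=\tau_{B(z,M\rho_k)}$. By \eqref{eq:term},
$$
u(x)\le\ex_x\tau+\ex_x[u(X_\tau);\zeta_r\ge\tau].
$$
We use Lemma~\ref{l:robust} when $X_\tau\in B(z,\rho_{k-1})$, and \eqref{eq:IW} otherwise. This gives
$$
m_k\le(1-p)m_{k-1}+C\sum_{i=1}^{k-1}N^{-\alpha i}m_{k-1-i}+CN^{-\alpha k}H,
$$
with $C$ independent of $N$. Let $q=1-p/2$, and choose $N$ so that $C\sum_{i\ge1}(N^{-\alpha}/q)^i\le p/2$. By induction, $m_k\le q^kH$ as long as $\kappa\rho_k\ge r$.
\end{proof}

Letting $r\to0$ we see that $\ex_z\zeta=0$ for $z\in F$. Therefore $\zeta=\tau_D$ a.s.\ for every starting point.

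\begin{proposition}\label{p:max}
We have $L_{u_r}(r)\le CL(r)$ for all $r>0$.
\end{proposition}
\begin{proof}
Let $u=u_r$. For a constant $K\ge1$ let $R_j=2^jKr$ and
$$
Q=\sup_{\rho\ge R_0}L_u(\rho)/L(\rho)<\infty .
$$
Split $F$ into $F_0=F\cap B_{2R_0}$ and $F_j=F\cap(B_{2R_j}\setminus B_{R_j})$, $j\ge1$. By Lemma~\ref{l:decay},
$$
u\le C(2^jK)^{-\gamma}Q\,R_j^\alpha L(R_j)\quad\mbox{on }F_j .
$$
By Lemma~\ref{l:avg}, for $\rho\ge R_0$ and $j\ge0$,
$$
\int\pr_x(X_{\tau_D}\in F_j)\,\nu_\rho(x)dx\le C\frac{L(\rho)}{R_j^\alpha L(R_j)} .
$$
We integrate $u(x)\le s_D(x)+\ex_xu(X_{\tau_D})$ against $\nu_\rho$. The factors $R_j^\alpha L(R_j)$ cancel, and we get $Q\le1+CK^{-\gamma}Q$. So $Q\le2$ for a large $K$ independent of $r$, and
$L_u(r)\le K^{d+\alpha}L_u(Kr)\le2K^{d+\alpha}L(r)$.
\end{proof}

\section{Size of the exceptional set}\label{s:size}

We denote the right-hand side of \eqref{eq:dim} by $\chi$.

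\begin{lemma}\label{l:upper}
Under the assumption of Theorem~\ref{th:test}, $\dim_HE_D\le\chi$ a.s. If $0$ is inaccessible, then $E_D=\emptyset$ a.s.
\end{lemma}
\begin{proof}
Let $\ell(t)=\zeta(X_{t+\cdot}-X_t)$, so that $E_D\subset\{\ell>0\}$. By stationarity it suffices to consider $t\in[0,1)$. For $r\le1$ let $\sigma_0=0$ and
$$
\sigma_{k+1}=(\sigma_k+r^\alpha)\wedge\inf\{t>\sigma_k:|X_t-X_{\sigma_k}|\ge r\}.
$$
By Wald's identity, the expected number of $k$ with $\sigma_k\le1$ is at most $Cr^{-\alpha}$. For $t\in[\sigma_k,\sigma_{k+1})$, \eqref{eq:term} gives
$$
\ell(t)\le\xi_k:=r^\alpha+\zeta_r(X_{\sigma_{k+1}+\cdot}-X_{\sigma_k}).
$$
The variable $\xi_k$ is independent of $\sigma_k$. By \eqref{eq:IW} and \eqref{eq:sup}, its mean is $r^\alpha+\ex u_r(X_{\sigma_1})\le Cr^\alpha L_{u_r}(r)$. Proposition~\ref{p:max} yields
\begin{equation}\label{eq:cover}
\ex\sum_{k:\,\sigma_k\le1}\xi_k\le CL(r).
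\end{equation}
So $\{t\le1:\ell(t)>\delta\}$ is covered by intervals of length $r^\alpha$ whose expected number is at most $CL(r)/\delta$. For $\gamma>\chi$ we have $r^{\alpha\gamma}L(r)\to0$ along a sequence $r\to0$. This proves the first assertion.

Now let $L$ be bounded. A given finite set of times is separated by the partition when $r$ is small. So, by \eqref{eq:cover} and Fatou's lemma,
$$
m:=\ex\sum_{0\le t<1}\ell(t)<\infty .
$$
(Such sums are measurable by the projection theorem.) In particular $\{\ell>0\}$ is a.s.\ countable. Let $\ell_R(t)=\ell(t)\wedge\inf\{s:|X_{t+s}-X_t|>R\}$, and define $m_R$ in the same way as $m$. As $X$ has no intervals of constancy, $m_R\to0$ as $R\to0$, by dominated convergence.

For $q=k2^{-n}\in(0,1]$ let
$$
G_q=\Big\{t\in[q-2^{-n},q):\ \ell(t)\ge q-t,\ \sup_{t\le s\le q}|X_s-X_t|<R/2\Big\}.
$$
This set is a.s.\ countable and is determined by the path up to time $q$. By \eqref{eq:term}, the Markov property at $q$, and \eqref{eq:fac},
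\begin{align*}
\ex\sum_{t\in G_q}\big(\ell(t)-(q-t)\big)&=\ex\sum_{t\in G_q}s_D(X_q-X_t)\\
&\le CL(R)\,\ex\sum_{t\in G_q}s_{D\cap B_R}(X_q-X_t)\le CL(R)\,\ex\sum_{t\in G_q}\ell_R(t).
\end{align*}
Each $t\in[0,1)$ with $\ell(t)>0$ lies in some $G_q$ for all large $n$. Summing over $q$ and using Fatou's lemma, we get $m\le CL(R)m_R$. Letting $R\to0$ gives $m=0$.
\end{proof}

The next lemma needs no regularity of $D^c$.

\begin{lemma}\label{l:lower}
If $0$ is accessible from $D$, then $X$ stays in $D$, and a.s.\ $E_D$ is uncountable with $\dim_HE_D\ge\chi$.
\end{lemma}
\begin{proof}
We first note that $\pr_x(\tau_D>1)\ge c_0s_D(x)$ for some $c_0>0$. Indeed, fix a closed ball $K\subset D$, and let $H(x)$ be the probability of hitting $K$ before $\tau_D$. The Ikeda--Watanabe formula gives $H\ge cs_{D\setminus K}$. Hence $s_D\le s_{D\setminus K}+\|s_D\|_\infty H\le CH$, while $\pr_x(\tau_D>1)\ge cH(x)$.

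Since $L(r)\to\infty$, we can choose $a_r\to0$ so that for small $r$ the measures $m_r(dx)=L(r)^{-1}\ind_{|x|\le a_r}\nu_r(x)dx$ satisfy $1/2\le\int s_D\,dm_r\le1$. Under $\pr_{m_r}$, the density of $X_{1/n}$ on $\{\tau_D>1/n\}$ is at most $2n\|p_{1/(2n)}\|_\infty$. By quasi-left-continuity we can therefore find $\eta_n>0$, independent of $r$, with
$$
\pr_{m_r}\big(\tau_D>1,\ \dist(\rg[1/n,1],D^c)<\eta_n\big)\le c_02^{-n-1},\quad n\ge2 .
$$
Let $\Gamma$ be the set of paths $\omega$ with $\omega(0)\in D$ and $\dist(\omega(s),D^c)\ge\eta_n$ for all $n\ge2$ and $s\in[1/n,1]$. Then $c_0/4\le\pr_{m_r}(\Gamma)\le1$. Define random measures on $[0,1]$ by
$$
\mu_r(dt)=f_r(t)dt,\qquad f_r(t)=\int\ind_\Gamma(x+X_{t+\cdot}-X_t)\,m_r(dx).
$$
By independence of increments, $\ex f_r(s)f_r(t)\le\pr_{m_r}(\tau_D\ge t-s)$ for $s<t$. So the total mass satisfies $\ex|\mu_r|\ge c_0/4$ and $\ex|\mu_r|^2\le2$. By \eqref{eq:trunc},
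$$
\ex(\mu_r\otimes\mu_r)\{|s-t|<h\}\le C/L(h^{1/\alpha}),\quad h\ge r^\alpha .
$$

Choose $h_j\to0$ and $w_j\to\infty$ with $\sum w_j/L(h_j^{1/\alpha})<\infty$. If $0<\gamma<\chi$, we may take $h_j=2^{-j}$ and $w_j=2^{\gamma j}$. By the inequalities of Paley--Zygmund and Markov, with probability bounded below we have
$$
c\le|\mu_r|\le C,\qquad\sum_{j:\,h_j\ge r^\alpha}w_j(\mu_r\otimes\mu_r)\{|s-t|<h_j\}\le C .
$$
With positive probability this holds for infinitely many $r=1/k$. A weak limit $\mu\ne0$ then satisfies $(\mu\otimes\mu)\{|s-t|<h_j\}\le C/w_j$ for all $j$. So $\mu$ has no atoms. For the second choice of $h_j,w_j$, its support has dimension at least $\gamma$.

Let $t$ be a point of the support at which $X$ is continuous. There are $t_k\to t$ and $x_k\to0$ with $x_k+X_{t_k+\cdot}-X_{t_k}\in\Gamma$. Hence $\dist(X_{t+s}-X_t,D^c)\ge\eta_n$ for $1/n<s<1$. This gives the required times on an event of positive probability determined by the path on $[0,2]$. Independence of increments completes the proof.
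\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:test}]
By Lemmas~\ref{l:upper} and~\ref{l:lower}, it remains to compare (ii) and (iii). Let $\delta(x)=\dist(x,D^c)$. Since $s_D\ge c\delta^\alpha$, (iii) implies (ii).

By Lemma~\ref{l:robust}, the process started in $\{\delta\le\rho\}$ leaves $D$ by time $\rho^\alpha$ with probability at least $p$. So the expected time spent in $\{\delta\le\rho\}$ before $\tau_D$ is at most $\rho^\alpha/p$. Let $U=D\cap B_R$. By symmetry of the Green function $G_U$,
$$
\int s_U\le2\int_U\int_{\{w:\,\delta(w)\le\delta(x)\}}G_U(x,w)\,dw\,dx\le C\int_{B_R}\delta^\alpha .
$$
Put $R_k=2^{-k}$ and $t_k=R_k^{-d-\alpha}\int_{B_{R_k}}\delta^\alpha$. By \eqref{eq:fac},
$$
L(R_n)\le C+C\sum_{k=0}^nR_k^{-d-\alpha}\int_{B_{R_k/2}}s_D\le C+C\sum_{k=0}^nt_kL(R_k).
$$
If (iii) fails, then $\sum t_k<\infty$. Choose $k_0$ with $C\sum_{k>k_0}t_k\le1/2$. Since $L(R_k)\le L(R_n)$, the terms with $k>k_0$ are absorbed by the left-hand side. So $L$ is bounded.
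\end{proof}

\section{Crushed obstacles}\label{s:ice}

From now on $\alpha\le d$. In this section we also admit Brownian motion, as the case $\alpha=2$. Points are polar, so $|\rg[0,t]|=0$ a.s.

A {\it body} is a finite union of closures of bounded Lipschitz open sets. Let $K$ be a body, and let $\Pi_\varepsilon$ be a Poisson point process in $\Rd$ of constant intensity $\lambda_\varepsilon$, independent of $X$. Let $K(\varepsilon)$ be the union of those balls $\cl B(z,\varepsilon)$, $z\in\Pi_\varepsilon$, which are contained in $K$. This is again a body. In the next lemma probabilities refer to both $X$ and $\Pi_\varepsilon$. By {\it marked times} we mean jump times if $\alpha<2$, and rational times if $\alpha=2$.

\begin{lemma}\label{l:ice}
Let $K$ be a body, $m$ a finite measure, $H\subset(0,\infty)$ a finite set, and $\eta>0$. The intensities $\lambda_\varepsilon$ can be chosen so that the following hold as $\varepsilon\to0$.
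\begin{itemize}
\item[\rm(a)] $\limsup\pr_m(\rg[0,h]\mbox{ meets $K$ but not }\inter K(\varepsilon))\le\eta$ for $h\in H$.
\item[\rm(b)] $\ex|K(\varepsilon)|\to0$.
\item[\rm(c)] For every $\eta'>0$ there is $N$ with the following property. Let a rational $q\le3$ and distinct marked times $w_1,\ldots,w_N\in(0,q)$ be chosen as measurable functions of $X$. Then
$$
\limsup\pr\big(\rg[q,3]-X_{w_n-}\mbox{ meets $K(\varepsilon)$ for every }n\le N\big)\le\eta' .
$$
\end{itemize}
\end{lemma}
\begin{proof}
Every point of $K$ is regular for $\inter K$, by the interior cone condition, and $|\partial K|=0$. So a.s., if $\rg[0,h]$ meets $K$, then $X$ spends a time interval before $h$ in a compact subset of $\inter K$. Fix $\delta>0$ so small that, off an event of $\pr_m$-measure $\eta/2$, the following holds for each $h\in H$: if $\rg[0,h]$ meets $K$, then $\dist(\rg[k\delta,(k+1)\delta],K^c)>\delta$ for some $k$ with $(k+1)\delta\le h$.

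Let $V(t)=|\rg[0,t]+B_\varepsilon|=|\rg[0,t]+\cl B_\varepsilon|$. For $\varepsilon<\delta/2$ the quantity in (a) is at most
$$
\eta/2+|m|(h/\delta)\,\ex e^{-\lambda_\varepsilon V(\delta)} .
$$
Let $v$ be a median of $V(\delta/n)$, and put $\lambda_\varepsilon=n/v$. Splitting $[0,\delta]$ into $n$ parts gives $\pr(V(\delta)<v)\le2^{-n}$. So $\ex e^{-\lambda_\varepsilon V(\delta)}\le2^{-n}+e^{-n}$, and (a) holds for a large $n$ independent of $\varepsilon$.

Next, cut the path into successive pieces, starting a new piece as soon as the volume of the $\varepsilon$-neighborhood of the current one exceeds $v$. Without its right endpoint, each piece contributes volume at most $v$. The pieces are independent, and each lasts at least $\delta/n$ with probability at least $1/2$. Therefore
\begin{equation}\label{eq:tight}
\lambda_\varepsilon\ex V(3)\le2n(3n/\delta+1)\quad\mbox{for all }\varepsilon .
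\end{equation}
As the range is infinite, $\ex V(3)/|B_\varepsilon|\to\infty$. So $\lambda_\varepsilon|B_\varepsilon|\to0$, which gives (b).

For (c) let $S=\rg[q,3]+\cl B_\varepsilon$ and $Y_n=X_{w_n-}$. If $\Pi_\varepsilon$ has no point in $S-Y_n$, then $\rg[q,3]-Y_n$ misses $K(\varepsilon)$. Given $X$, the probability that each $S-Y_n$ contains a point of $\Pi_\varepsilon$ is at most
\begin{equation}\label{eq:over}
\big(1-e^{-\lambda_\varepsilon V(3)}\big)^N+\lambda_\varepsilon\sum_{n<n'}|S\cap(S+Y_n-Y_{n'})| .
\end{equation}
By \eqref{eq:tight}, the first term has mean at most $\eta'$ for a large $N$ independent of $\varepsilon$. We will show that the second tends to $0$ in probability.

The marked times can be enumerated by stopping times. The difference of the left limits of $X$ at two distinct marked times has an absolutely continuous law. For $\alpha<2$ this follows from Mecke's formula, as the difference includes the earlier jump. There are countably many choices of $q$ and of the two times. So it suffices to treat $\lambda_\varepsilon|S\cap(S+Y)|$ for a fixed $q$ and a variable $Y$ which has a density and is determined by the path up to time $q$. Then $Y$ is independent of $S-X_q$, and
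$$
\int\lambda_\varepsilon|S\cap(S+y)|\,dy=\lambda_\varepsilon|S|^2\to0\quad\mbox{in probability},
$$
by \eqref{eq:tight} and $|\rg[0,3]|=0$. Thus, for each $a>0$, the Lebesgue measure of $\{y:\lambda_\varepsilon|S\cap(S+y)|>a\}$ tends to $0$ in probability. Hence the probability that $Y$ lies in this set tends to $0$.
\end{proof}

\section{Coding of trees}\label{s:tree}

Here $\alpha<2$. The set $U_i$ will be an annulus with an obstacle, which is crushed once for each child $j$ of $i$. Very few translates of the path gain from the $j$-th crushing. To find one, the process needs the many trials provided by a visit to the $j$-th annulus. It then faces the obstacle in that annulus, and so on along a branch.

\medskip\noindent{\it Notation.}
Fix a compact Ahlfors $(d-\alpha)$-regular set in $[0,1]^d$: a self-similar Cantor set, or a point if $\alpha=d$. It has finite $(d-\alpha)$-dimensional measure, so it is polar \cite{La}. For every closed dyadic cube $Q$ of side at most $1$, let $\Sigma_Q\subset Q$ be its scaled copy. Write the polar null set $\Sigma=\{0\}\cup\bigcup_Q\Sigma_Q$ as an increasing union of compact sets $\Sigma^j\ni0$. By the strong Markov property, a.s.
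\begin{equation}\label{eq:polar}
(\rg[w,3]-X_{w-})\cap\Sigma=\emptyset\quad\mbox{for all jump times }w\le3 .
\end{equation}

We will define annuli $A_j=\{a_j<|x|<b_j\}$ with $b_1=1$, $a_1=1/2$, $a_j\le b_j/2$ and $b_{j+1}\le a_j/2$. We will also define numbers $h_j>0$ and bodies
$$
\cl A_j=K_j^j\supset K_j^{j+1}\supset\ldots,\qquad K_j=\bigcap_{l\ge j}K_j^l,
$$
where $K_i^j=K_i^{j-1}$ unless $i=\pi(j)$. Let $O_1=A_1$ and
$$
O_j=(O_i\setminus K_i^j)\cup A_j,\quad i=\pi(j).
$$
A jump time $v\in(0,1)$ is {\it $j$-good} if $\rg[v,3]-X_{v-}$ is contained in the open set $O_j\setminus\Sigma^j$. Its {\it margin} is the distance from this compact set to the complement of $O_j\setminus\Sigma^j$. There are finitely many $j$-good times, since their jumps exceed $a_j$. A $1$-good time exists with probability $p_0>0$. Let $e_j=2^{-j-2}p_0$.

\begin{lemma}\label{l:con}
The parameters can be chosen so that $h_j(1+\int_{A_j}\nu)\le e_j$ and each of the following statements fails with probability at most $e_j$. In the last two, $j\ge2$ and $i=\pi(j)$.
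\begin{itemize}
\item[\rm(C1)] Any two jumps in $[0,3]$ of size at least $a_j/2$ are more than $3h_j$ apart.
\item[\rm(C2)] Every $j$-good time has margin greater than $2b_{j+1}$.
\item[\rm(C3)] For every $i$-good $v$ with margin greater than $b_j$, there is a $j$-good $w<v$ with $|X_{w-}-X_{v-}|\le b_j$.
\item[\rm(C4)] Let $v\le3$ be the time of a jump of size at least $a_{j-1}/2$, and let $|y-X_{v-}|\le b_{j+1}$. Then:

-- if $[kh_i,(k+1)h_i]\subset(v,3]$, with integer $k$, and $\rg[kh_i,(k+1)h_i]-y$ meets $K_i^{j-1}$, then it meets $\inter K_i^j$;

-- if $w\in(v,3]$ is the time of a jump of size at least $a_{j-1}/2$, then $X_{w-}-y\notin K_i^j$.
\end{itemize}
In addition,
\begin{equation}\label{eq:C5}
\int_{A_i}\pr_x\big(\rg[0,h_i]\mbox{ meets $K_i^{j-1}$ but not }K_i^j\big)\nu(x)dx\le e_j .
\end{equation}
\end{lemma}
\begin{proof}
At step $1$ we take $h_1$ and $b_2$ small enough for (C1) and (C2). At step $j\ge2$ we choose $a_j$, $K_i^j$, $h_j$ and $b_{j+1}$, in this order. Let $\eta$ be a small fixed multiple of $e_j$.

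We apply Lemma~\ref{l:ice} to $K=K_i^{j-1}$, $H=\{h_i\}$ and the finite measure
$$
m(dx)=\ind_{A_i}(x)\nu(x)dx+\ex\sum_{k,v}\ind\{X_{kh_i}-X_{v-}\in dx\}.
$$
The sum is over integers $k$ and times $v<kh_i\le3$ of jumps of size at least $a_{j-1}/2$. For the moment let $K_i^j=K(\varepsilon)$ be random. By part (a) of the lemma and the Markov property, for small $\varepsilon$ the left-hand side of \eqref{eq:C5} has mean at most $2\eta$, and the first part of (C4), restricted to $y=X_{v-}$, fails with probability at most $2\eta$. The second part, with the same restriction, fails with probability tending to $0$. This follows from (b), since the differences $X_{w-}-X_{v-}$ have a finite, absolutely continuous intensity measure.

We turn to (C3). Choose $n_0$ so that with probability at least $1-\eta$ there are at most $n_0$ $i$-good times. Let $N$ correspond to $\eta'=\eta/n_0$ in Lemma~\ref{l:ice}(c). For each $i$-good $v$, choose rationals $0<q'<q<v$ with $\diam\{X_s:q'\le s<v\}<b_j$. We call the times of the $N$ largest jumps in $(q',q)$ the {\it candidates} for $v$. By \eqref{eq:polar} we can take $a_j\le b_j/2$ so small that, with probability at least $1-\eta$, all candidates $w$ satisfy $\dist(\rg[w,3],X_{w-})>a_j$.

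By (c), for small $\varepsilon$ and with probability at least $1-3\eta$, each $i$-good $v$ has a candidate $w$ for which $\rg[q,3]-X_{w-}$ misses $K(\varepsilon)$. On the last two events, the closure of $\{X_s-X_{w-}:w\le s<v\}$ lies in $A_j$. In particular $|X_{w-}-X_{v-}|<b_j$. If the margin of $v$ exceeds $b_j$, it follows that $\rg[v,3]-X_{w-}\subset O_i\setminus K(\varepsilon)$. With \eqref{eq:polar}, this shows that $w$ is $j$-good.

Fix a small $\varepsilon$. By Fubini's theorem and Markov's inequality, there is a realization $K_i^j$ of $K(\varepsilon)$ for which \eqref{eq:C5} holds, while (C3) and the restricted (C4) fail with probability at most $e_j/2$. We then choose $h_j$ for (C1). Finally, the restricted (C4) consists of finitely many conditions, each open in $y$. So (C4) and (C2) hold with the required probability if $b_{j+1}$ is small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:tree}]
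Let $W=\bigcup_j(A_j\setminus K_j)$, and put
$$
F=W^c\cup\bigcup_{Q\cap W^c\ne\emptyset}\Sigma_Q,\qquad U_j=A_j\setminus F .
$$
The set $F$ is closed, because the small cubes accumulate only on $W^c$.

(a) Let $z\in F$ and $\rho\le1$. If $z\in\Sigma_Q$ for one of the above cubes with $\diam Q\ge\rho/2$, then \eqref{eq:frost} with $\beta=d-\alpha$ follows from the regularity of $\Sigma_Q$. Otherwise $z$ lies in a dyadic cube $Q'$ which meets $W^c$ and has diameter in $(\rho/2,\rho]$, and we use $\Sigma_{Q'}$. Next, $D_T^c$ is the union of $F$ and the annuli $\cl A_j$, $j\notin T$. At a point of such an annulus we use Lebesgue measure on the annulus if $\rho\le2b_j$, and the regularity of $F$ at $0$ if $\rho>2b_j$. So $D_T^c$ is lower $(d-\alpha)$-regular.

If $X$ starts at $x\in A_i$, then $\rg[0,h_i]$ meets $K_i^i$. If it meets every $K_i^j$, then it meets $K_i$, and so $\tau_W\le h_i$ a.s. Since $s_W(x)\le h_i+\|s_B\|_\infty\pr_x(\tau_W>h_i)$, \eqref{eq:C5} gives
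$$
\int_{A_i}s_W\,\nu\le e_i+\|s_B\|_\infty\sum_{\pi(j)=i}e_j .
$$
This is summable in $i$. So $0$ is inaccessible from $W$, and from $D_T\subset W$.

(b) Let $(j_n)$ be a branch in $T$. With probability at least $p_0/2$ there is a $1$-good time, and (C2) and (C3) hold for all $j$. We then get $j_n$-good times $v_n$ decreasing to some $t\ge0$. By right-continuity $X_{v_n-}\to X_t$, and so
$$
|X_t-X_{v_n-}|\le\sum_{l>j_n}b_l\le2b_{j_n+1}.
$$
By (C2), $\rg[v_n,3]-X_t\subset O_{j_n}\setminus\Sigma^{j_n}$ for every $n$. Let $s\in(t,3]$. Then $X_s-X_t\notin\Sigma$, and in particular $X_s-X_t\notin A_{j_n}$ for large $n$. Hence $X_s-X_t$ belongs to
\begin{equation}\label{eq:ex}
\bigcup_n\big(A_{j_n}\setminus K_{j_n}^{j_{n+1}}\big),
\end{equation}
and therefore to $D_T$. By independence of increments, $X$ stays in $D_T$.

(c) By the Borel--Cantelli lemma, a.s.\ (C1) and (C4) hold for all large $j$. Fix such a path. By stationarity it suffices to consider $t\in E_{D_T}\cap[0,1]$. Let $y=X_t$, and take $\delta\in(0,1)$ with $X_s-y\in D_T$ for $t<s<t+2\delta$. Let $S\subset T$ be the set of $j$ such that $X_s-y\in A_j$ for some $s\in(t,t+\delta]$. By right-continuity, $S$ is infinite. We claim that every large $i\in S$ has a child in $S$. This produces a branch in $T$ and proves (c).

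The annulus $A_i$ is at distance at least $a_i/2$ from the other annuli and from $0$. So, before time $t+2\delta$, the path $X-y$ can enter or leave $A_i$ only by a jump of at least this size. Let $\sigma\in(t,t+\delta]$ be the first entrance time after $t$. By (C1), if $i$ is large, then $X_s-y\in U_i$ for $s\in[\sigma,\sigma+3h_i]$. Choose $I=[kh_i,(k+1)h_i]\subset(\sigma,\sigma+3h_i]$ and let $\rg=\rg[kh_i,(k+1)h_i]-y$. Then $\rg\subset\cl A_i=K_i^i$.

Suppose that no child of $i$ is in $S$. For a child $j$, let $v\in(t,\sigma]$ be the first time after $t$ at which $|X_v-y|\ge b_{j+1}$. Then $|X_{v-}-y|\le b_{j+1}$. As $j\notin S$, we have $X_v-y\in A_l$ for some $l<j$. So the jump at $v$ has size at least $a_{j-1}/2$. Thus (C4) applies to $y$ and $I$ for {\it every} child $j$ of $i$.

By the first part of (C4) and induction, $\rg$ meets every $K_i^j$, hence it meets $K_i$. Since $X_s-y\notin K_i$ for $s\in I$, we have $X_{w-}-y\in K_i$ for some jump time $w\in I$. For a large child $j$ this jump exceeds $a_{j-1}/2$, contrary to the second part of (C4).
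\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
The case $\beta>d-\alpha$ is Theorem~\ref{th:test}. Let $\beta\le d-\alpha$. For compact $K$ the set $\{T:K\subset D_T\}$ is open in the product topology, so $T\mapsto D_T$ is Borel. By Theorem~\ref{th:tree}, a Borel test would make the set of trees with a branch Borel. But this set is complete analytic, hence not Borel \cite[Theorem 27.1]{Ke}. The last assertion is the case $\beta=0$.
\end{proof}

\section{Brownian motion}\label{s:bm}

Now $X$ is Brownian motion and $d\ge2$. It cannot jump over an annulus, so we replace jumps by narrow gates. For compact $K\not\ni0$ and $h>0$ let
$$
Q_K(h)=\pr\big(\rg[t,2h]-X_t\mbox{ misses $K$ for some }t\in[0,h]\big).
$$

\begin{lemma}\label{l:gate}
For $h,b>0$ and $0<q<1/2$ there is a body $K\subset\cl B_b\setminus\{0\}$ with $q\le Q_K(h)\le2q$.
\end{lemma}
\begin{proof}
Choose $H_0\ge h/b^2$ with $\pr(\diam\rg[0,H_0]\le2)<q$. Let $K'$ be the annulus $\{1/2\le|x|\le1\}$ with an open circular cone of aperture $\vartheta$ and vertex $0$ removed. The path does not run along a line during any time interval. So, by compactness, $\lim_{\vartheta\to0}Q_{K'}(H_0)\le\pr(\diam\rg[H_0,2H_0]\le2)$. Fix $\vartheta>0$ with $Q_{K'}(H_0)<q$.

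The function $p(s)=\pr(\rg[0,s]\mbox{ misses }K')$ has a positive limit at infinity if $d\ge3$, and $p(s)\sim c/\log s$ with $c>0$ if $d=2$ \cite{Hu}. The second moment inequality for the Lebesgue measure of the set of admissible $t$ gives
$$
Q_{K'}(H)\ge\frac{(Hp(2H))^2}{2Hp(H)\int_0^Hp(s)ds}\to\frac12,\quad H\to\infty .
$$
Also $Q_{K'}(2H)\le2Q_{K'}(H)$. Let $H$ be the first of the numbers $2^kH_0$ with $Q_{K'}(H)\ge q$. By scaling, $K=\sqrt{h/H}\,K'$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:bm}]
We call the children of $1$ {\it sources}. For $j\ge2$ we construct bodies $K_j^j\supset K_j^{j+1}\supset\ldots$ in $B_{1/j}\setminus\{0\}$, with $K_i^j=K_i^{j-1}$ unless $i=\pi(j)$, and dyadic lengths $1=\delta_2\ge\delta_3\ge\ldots$ Let
$$
G_j(K)=\{t\in(0,1):\ \rg[t,3]-X_t\mbox{ misses }K,\ \ X_t\notin\rg[t+1/j,3]\}.
$$
This set is open, and its second condition holds for almost every $t$.

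If $j$ is a source, we let $K_j^j$ be a closed annulus centered at $0$, and $\delta_{j+1}=\delta_j$. Otherwise, with $i=\pi(j)$, we arrange that each of the following fails with probability at most $2^{-j}$.
\begin{itemize}
\item[(B1)] Every subinterval of $[0,1]$ of length $\delta_j$ contains a closed interval of length $\delta_{j+1}$ lying in $G_j(K_i^j)$, and one lying in $G_j(K_j^j)$.
\item[(B2)] If $t\in[0,1]$, $n\le j$, and $\rg[t,t+1/n]-X_t$ meets $K_i^{j-1}$ but not $K_i^j$, then it meets $K_j^j$.
\end{itemize}

To do this, divide $[0,1]$ into {\it cells} of length $\delta_j/2$. Let $\eta$ be a small fixed multiple of $2^{-j}$, and choose $a$ with $(2/\delta_j)e^{-a\delta_j/4}<\eta$. We apply Lemma~\ref{l:ice} to $K_i^{j-1}$, with $m$ the unit mass at $0$. In part (c) we take $q,w_1,\ldots,w_N$ in a given cell, so close together that the oscillation of $X$ between them is less than $\dist(0,K_i^i)$. We obtain a body $K_i^j\subset K_i^{j-1}$ with two properties. First, $G_j(K_i^j)$ meets every cell with probability at least $1-\eta$. Second, the closed set
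$$
\Theta=\{\omega\in C([0,1],\Rd):\ \omega[0,1/n]\mbox{ meets $K_i^{j-1}$ but not $\inter K_i^j$, for some }n\le j\}
$$
has Wiener measure less than $\eta/a$. So does its uniform $\rho$-neighborhood $\Theta_\rho$, for some $\rho>0$.

We now take $h$ small, then $b$ small, and let $K_j^j$ be given by Lemma~\ref{l:gate} with $q=ah$. Let $\Xi_k$ be the event that $\rg[t,(k+2)h]-X_t$ misses $K_j^j$ for some $t\in[kh,(k+1)h]$. The events $\Xi_{2k}$ are independent. So, for small $h$, with probability at least $1-\eta$ each cell contains an interval $[kh,(k+1)h]$ for which $\Xi_k$ occurs. On $\Xi_k$ we select a rational such $t$, using the path up to time $(k+2)h$. Almost surely $X_{(k+2)h}\notin\rg[kh,(k+1)h]$, and points are polar. Hence the probability that $\rg[(k+2)h,3]$ meets $\cl B(X_t,b)$ for some selected $t$ tends to $0$ as $b\to0$, uniformly in the choice of the gate. Thus $G_j(K_j^j)$ meets every cell with probability at least $1-2\eta$. By openness, (B1) follows for small $\delta_{j+1}$.

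Suppose that (B2) fails at $t\in[kh,(k+1)h]$, where $2h\le1/j$. Then $\Xi_k$ occurs. Moreover, the path $X_{(k+2)h+\cdot}-X_{(k+2)h}$, which is independent of $\Xi_k$, lies in $\Theta_\rho$, unless $X$ moves by $\rho/2$ within time $2h$ somewhere in $[0,3]$. So (B2) fails with probability at most $(1/h+1)\cdot2ah\cdot\eta/a+o(1)$ as $h\to0$. This completes the construction.

The descendants of each source, together with the source, form a copy of the full tree. Given a tree $T$, let $\widetilde T$ be the union of its copies placed at all the sources. With $K_j=\bigcap_lK_j^l$, define the open set $D_T$ by
$$
D_T^c=\{0\}\cup\bigcup_{j\in\widetilde T}K_j\cup\bigcup_{j\ge2,\ j\notin\widetilde T}K_j^j .
$$
The map $T\mapsto D_T$ is Borel.

Let $T$ contain a branch, and let $S\subset\widetilde T$ be the union of its copies. With positive probability (B1) holds for all non-sources $j$. We then choose nested closed intervals, in $G_j(K_{\pi(j)}^j)$ if $j\in S$, and in $G_j(K_j^j)$ if $j\notin S$. For a common point $t$ we have $X_s-X_t\in D_T$ for all $s\in(t,3]$. So $X$ stays in $D_T$.

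Conversely, a.s.\ (B2) holds for all large non-sources $j$. Let $t\in[0,1]$, and suppose that $X_s-X_t\in D_T$ for $t<s\le t+1/n$. Put $\rg=\rg[t,t+1/n]-X_t$. By continuity, $\rg$ meets $K_i^i$ for every large source $i$. Whenever $\rg$ meets $K_i^i$, we have $i\in\widetilde T$ and $\rg\cap K_i=\emptyset$. By compactness there is then a child $j$ of $i$ such that $\rg$ meets $K_i^{j-1}$ but not $K_i^j$. If $i$ is large, (B2) shows that $\rg$ meets $K_j^j$. Iterating, we find a branch in $T$.

Thus $X$ stays in $D_T$ if and only if $T$ contains a branch. We conclude as in the proof of Corollary~\ref{cor}.
\end{proof}

\section{Miscellanea}\label{s:misc}

For a thorn $\{0<x_1<1,\ |(x_2,\ldots,x_d)|<f(x_1)\}$ with increasing $f$, condition (iii) of Theorem~\ref{th:test} becomes the test of \cite{BK}:
$$
\int_0^1f(t)^{d+\alpha-1}t^{-d-\alpha}dt=\infty .
$$
If $\alpha>d=1$, then (iii) solves the problem for every open set. Namely, $X$ stays in $D$ if and only if
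$$
\sum_I\Big(\frac{|I|}{\dist(0,I)}\Big)^{1+\alpha}=\infty ,
$$
where $I$ runs over the components of $D\cap(-1,1)$, and a term with $\dist(0,I)=0$ is infinite.

The proof of Lemma~\ref{l:upper} gives more than was stated. If $0$ is inaccessible and $D^c$ is as in Theorem~\ref{th:test}, then a.s., for all $t$ and all $\delta>0$, the set of $s\in(0,\delta)$ with $X_{t+s}-X_t\notin D$ has positive Hausdorff dimension.

Finally, a single counterexample to the conjecture of \cite{BKK} needs no fractal boundary. The set \eqref{eq:ex} is a union of disjoint concentric annuli, each with finitely many closed balls removed. It is contained in $W$, so the origin is inaccessible from it, and we have shown that $X$ stays in it. The conjecture therefore fails for $\alpha\le d$ whether or not the path is allowed to touch the boundary.

\end{document}
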